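\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SHI}{SHI}
\DeclareMathOperator{\KHI}{KHI}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\tM}{\widetilde{M}}

\newtheorem{THE}{Theorem}[section]
\newtheorem{LE}[THE]{Lemma}
\newtheorem{PR}[THE]{Proposition}
\newtheorem{CO}[THE]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THE]{Definition}
\newtheorem{eg}[THE]{Example}
\numberwithin{equation}{section}

\title{Webs, sutures and Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

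\begin{document}
\begin{abstract}
Xie bounded the instanton knot homology of a link by the Koszul homology of its Khovanov module. We extend this inequality from links to bipartite spatial graphs of any valence $N$, with $\sln(N)$ homology in place of Khovanov homology. It is proved for sutured Heegaard Floer homology, and it passes to instanton homology through the recently announced isomorphism between the two theories. The main tool is a logarithmic version of Hochschild homology. As an application, the $\sln(N)$ module detects the planar theta graph with $N$ edges.
\end{abstract}
\maketitle

\section{Introduction}
Beginning with \cite{OS-ss}, many Floer homologies have been bounded by Khovanov homology. For instanton knot homology, Kronheimer and Mrowka treated knots \cite{KM-unknot}, and Xie \cite{Xie} proved that an $m$-component link $L\subset S^3$ satisfies
\begin{equation}\label{xie}
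2\dim_{\mathbb C}\KHI(L)\le \rank_{\mathbb Z} H(K(\bX,Kh(L))),
\end{equation}
where $\bX=(X_1,\dots,X_m)$ are the basepoint operators. We show that \eqref{xie} is the bivalent case of an inequality for spatial graphs.

Fix $N\ge2$. An \emph{$N$-web} is a non-empty finite bipartite graph $\Gamma\subset S^3$ whose vertices all have valence $N$. We call the two kinds of vertices sources and sinks. With one meridional suture on each edge, the exterior of $\Gamma$ is a balanced sutured manifold. Write $\SFH(\Gamma)$ for its sutured Floer homology over $\Q$ \cite{J1} and $\KHI(\Gamma)$ for its sutured instanton homology \cite{KM-suture}. The rational $\sln(N)$ homology $H_N(\Gamma)$ of \cite{KR,Wu,Yon} is a module over
\[
\operatorname{Sym}H^1(\Gamma;\Q)=\Q[X_1,\dots,X_m],\qquad m=b_1(\Gamma).
\]

\begin{THE}\label{main}
If $\Gamma$ is an $N$-web with $2n$ vertices and first Betti number $m$, then
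\[
2^{m-n+1}\dim_\Q\SFH(\Gamma)\le\dim_\Q H(K(\bX,H_N(\Gamma))).
\]
\end{THE}

For a module or a complex $C$, the Koszul complex $K(\bX,C)$ is the tensor product of $C$ with the $m$ complexes $\Q[\bX]\xrightarrow{X_i}\Q[\bX]$.

Kronheimer and Mrowka conjectured that $\SHI\cong\SFH\otimes\mathbb C$ for balanced sutured manifolds. Following \cite{BLSY}, a proof was announced in the preprint \cite{Iso}. Only the next statement depends on it. If $\Gamma$ is disconnected, the isomorphism is to be read with the signs of Section \ref{s-review}.

\begin{CO}\label{instanton}
Granting the isomorphism of \cite{Iso}, every $N$-web satisfies
\[
2^{m-n+1}\dim_{\mathbb C}\KHI(\Gamma)\le\dim_\Q H(K(\bX,H_N(\Gamma))).
\]
\end{CO}

A link with two vertices on each component is a $2$-web with $n=m$, and $H_2$ is rational Khovanov homology. In this case Corollary \ref{instanton} is exactly \eqref{xie}.

\begin{eg}\label{theta-eg}
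Let $\Theta_N$ be the planar graph with two vertices and $N$ edges, so that $n=1$ and $m=N-1$. Its exterior is a product, hence $\dim\SFH(\Theta_N)=1$. The module $H_N(\Theta_N)$ is the cohomology ring of the variety of flags in $\mathbb C^N$. This is a complete intersection with $N-1$ relations, so its Koszul homology has dimension $2^{N-1}$. Thus Theorem \ref{main} is sharp for every $N$.
\end{eg}

The assumption of constant valence is mild. Suppose that each edge of a bipartite spatial graph belongs to a perfect matching. Summing enough matchings gives positive integer weights with the same total $N$ at all vertices. Replacing each edge by that many parallel copies produces an $N$-web. The two exteriors differ by product disc decompositions, so they have the same Floer homology.

Dowlin \cite{D1} and Nahm \cite{Nahm} constructed spectral sequences from Khovanov homology to knot Floer homology over $\Q$ and $\mathbb Z/2$ respectively. Beliakova, Putyra, Robert and Wagner \cite{BPRW} related triply graded homology to knot Floer homology. The closest earlier work on graphs is \cite{Xie3}, where Xie related the mod $2$ $\sln(3)$ module to Kronheimer and Mrowka's singular instanton homologies of trivalent graphs, and deduced that it detects $\Theta_3$. Theorem \ref{main} gives a detection result in every valence.

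\begin{CO}\label{detect}
An $N$-web $\Gamma$ with two vertices is isotopic to $\Theta_N$ if and only if $\dim H(K(\bX,H_N(\Gamma)))=2^{N-1}$. In particular, the module $H_N$ detects $\Theta_N$ among such webs.
\end{CO}

The inequality comes from an equality. Let $C_N(\Gamma)$ be the $\sln(N)$ chain complex. We call $H(K(\bX,C_N(\Gamma)))$ the \emph{pointed} $\sln(N)$ homology. For links and $N=2$ it is the pointed Khovanov homology of \cite{BLS}.

\begin{THE}\label{ss}
A closed braid diagram of an $N$-web $\Gamma$ determines an explicit spectral sequence whose $E_2$-page is the pointed $\sln(N)$ homology of $\Gamma$ and whose limit has dimension $2^{m-n+1}\dim\SFH(\Gamma)$.
\end{THE}

To define $\sln(N)$ homology one closes a braid by imposing the equations $x'-x=0$ on Soergel bimodules. We impose $x'/x-1=0$ instead, and lower the degree of the potential from $N+1$ to $N$. Section \ref{s-log} shows that the homology of each resolution is unchanged. Section \ref{s-grid} identifies the new bimodules with twisted Floer homology groups, and Section \ref{s-koszul} shows that the potential disappears in the Koszul complex.

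Several ideas are borrowed. The local triangle in Section \ref{s-grid} is due to Ozsv\'ath and Szab\'o \cite{OS-skein,OS-cube}, and Proposition \ref{cube} extends their cube of resolutions to graphs; see also \cite{Man}. For knots, the vertex groups of their cube were described in \cite{BPRW} as twisted Hochschild homology modulo torsion. Deforming knot Floer homology by a potential of degree $N$, and sorting generators by systems of cycles, are ideas of Dowlin \cite{D3,D2}. The evaluation at colourings goes back to Gornik \cite{Gor}.

\section{Homologies of webs}\label{s-review}
We begin with Floer homology; see \cite{J1,Bao,HO}. A bipartite spatial graph is presented by a Heegaard diagram with one marking for each edge. The sinks are the components of the complement of the $\alpha$-curves, and the sources are those of the complement of the $\beta$-curves. Counting discs which miss all markings gives $\SFH$.

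If the graph is connected, its exterior has $H_2=0$ and all sign conventions agree. In general we let $\alpha$- and $\beta$-boundary degenerations count with opposite signs. On a grid diagram this amounts to using a sign assignment in the sense of \cite{MOST}; see \cite{Sar,Eft}. We need two standard properties.
\begin{itemize}
\item The dimension of $\SFH$ is unchanged by mirroring. It doubles when two bivalent vertices are inserted in an edge, which adds two parallel sutures. It also doubles when an isolated edge is added, which removes a ball \cite{J1,J3}.
\item Label the markings of a perfect matching by $X$ and the others by $O$. Then $\SFH$ has an invariant grading with $\gr(\bx)-\gr(\by)=\mu(\phi)-2n_X(\phi)$ for $\phi\in\pi_2(\bx,\by)$. It is normalized so that the mod $2$ homology obtained by ignoring the $O$'s has top degree $0$.
\end{itemize}

Now let $\Gamma$ be an $N$-web. A regular bipartite graph has a perfect matching. Choose one, contract its edges, and direct the other edges from sources to sinks. Each of the $n$ resulting vertices has $N-1$ incoming and $N-1$ outgoing edges. We regard it as a short edge of thickness $N-1$ in a knotted MOY graph.

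Place these vertices on one half-plane bounded by an axis, and apply Alexander's trick to the edges. This presents $\Gamma$ as the closure of a braid on $k$ strands whose ends are grouped in blocks of sizes $k_1,\dots,k_r$. There are $n$ blocks of size $N-1$ coming from vertices, and the others have size $1$. We call all $r$ closing points \emph{cut vertices}. Note that
\begin{equation}\label{k-r}
k-r=n(N-2).
\end{equation}
Our results hold for every choice of matching and braid.

Attach a variable to each arc between crossings. Let $R=\Q[x_1,\dots,x_k]$ be generated by the bottom variables, and let $x_1',\dots,x_k'$ be the top variables. At a crossing with incoming variables $a,b$ and outgoing variables $a',b'$, the strands join $a$ to $b'$ and $b$ to $a'$. Its two resolutions impose the relations
\[
\text{smooth: }\ a=a',\ b=b';\qquad \text{singular: }\ a+b=a'+b',\ ab=a'b'.
\]
For a complete resolution $v$, the quotient $M_v$ of the polynomial ring is a Bott--Samelson bimodule. The \emph{unzip} map from the singular to the smooth resolution sends $1$ to $1$, and the \emph{zip} map in the other direction sends $1$ to $a-b'$. Using one of them at the positive crossings and the other at the negative crossings gives the Rouquier complex $M_\bullet$.

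The ring $M_v$ is finite and free over $R$. For a set $w$ of singular vertices of $v$, exchange the strands at $w$ and smooth all other vertices. This defines a homomorphism $M_v\to R$. Together these give an inclusion
\begin{equation}\label{components}
M_v\subset\prod_w R,
\end{equation}
which becomes an equality after inverting $\prod_{i<j}(x_i-x_j)$. We call the factors \emph{components}, and $w=\emptyset$ the \emph{identity component}.

Suppose $\Delta=(\Delta_1,\dots,\Delta_k)$ is a sequence in a ring and $W=\sum\rho_j\Delta_j$ annihilates a module $M$. Then $M\otimes\Lambda[\eta_1,\dots,\eta_k]$ is a $\mathbb Z/2$-graded complex with differential
\begin{equation}\label{factorization}
d_-+d_+,\qquad d_-=\sum\Delta_j\,\partial/\partial\eta_j,\qquad d_+=\sum\rho_j\,\eta_j\wedge.
\end{equation}
Let $e_{ij}$ and $e'_{ij}$, $1\le j\le k_i$, be the elementary symmetric functions of the $i$-th block at the bottom and at the top. Put $A=\Q[e_{ij}]$, and let $A_0\subset A$ be the ring of symmetric functions in all $k$ variables. Introduce parameters $t=(t_1,\dots,t_N)$ and the polynomial
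\[
\chi(x)=x^N+t_1x^{N-1}+\dots+t_N,\qquad \deg x=1,\quad\deg t_j=j.
\]
Define $F_t(M_v)$ by \eqref{factorization} with the module $M_v[t]$ and
\[
\Delta=(e'_{ij}-e_{ij}),\qquad W=\sum_l\bigl(g(x'_l)-g(x_l)\bigr),\qquad g'=\chi.
\]
The $\rho_j$ are chosen homogeneous and independent of $v$. Let $F(M_v)$ be the specialization $t=0$.

The complex $C_N(\Gamma)$ is the cube of groups $H(F(M_v))$, and $H_N(\Gamma)$ is its homology. This is the definition of \cite{KR,Wu,Yon} after exclusion of the internal variables; compare \cite{Ras,Wed}. The arc variables act on it. On homology the action depends only on the edge of $\Gamma$, and the incoming and outgoing sums at each vertex agree. This gives the action of $H^1(\Gamma;\Q)$. We take $X_1,\dots,X_m$ to be arc variables representing a basis.

A \emph{colouring} of $v$ gives each arc one of $N$ colours, constant along smoothings, so that at every singular vertex and cut vertex the incoming colours are distinct and form the same set as the outgoing colours. Wu \cite{Wu} proved that $H(F(M_v))$ categorifies the MOY polynomial. In particular,
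\begin{equation}\label{MOY}
\dim H(F(M_v))=\#\{\text{colourings of }v\}.
\end{equation}

Finally, we recall the acyclicity lemma \cite[Sections 1.4 and 2.1]{BH}.

\begin{LE}\label{acyclic}
Let $0\to C_l\to\dots\to C_0\to0$ be a complex of finitely generated free modules over a regular ring, with homology supported in codimension at least $l$. Then $H_i(C)=0$ for $i>0$, and $H_0(C)$ is zero or Cohen--Macaulay with all associated primes of height $l$.
\end{LE}

\section{Logarithmic Hochschild homology}\label{s-log}
An \emph{annular web} is a MOY graph in the punctured plane whose edges all run counterclockwise. The edges may have any positive thickness. Cut such a web along a ray which meets edges of thicknesses $k_1,\dots,k_r$, with sum $k$. The associated singular Soergel bimodule $M$ is the tensor product of the rings of symmetric functions of the edges, modulo equality of incoming and outgoing symmetric functions at the vertices. It is finite and free over $A$, and the top and bottom actions of $A_0$ agree. The rings $M_v$ are examples. The Hochschild homology $\HH_*(M)$ is the homology of $M\otimes\Lambda[\eta]$ with respect to $d_-$.

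Write $P_i=e_{ik_i}$ and $P_i'=e'_{ik_i}$ for the products of the variables in a block. In $M$ we have $\prod P_i=\prod P_i'$, and we denote this element by $\Pi$.

\begin{DEF}
Put $\lambda_i=P_i'/P_i$ and
\[
\tM=M[\lambda_1^{\pm1},\dots,\lambda_r^{\pm1}]\subset M[\Pi^{-1}].
\]
Let $\Delta^{\log}$ be obtained from $\Delta$ by replacing each $P_i'-P_i$ by $\lambda_i-1$. The Koszul homology of $\tM$ with respect to $\Delta^{\log}$ is denoted $\HH^{\log}_*(M)$.
\end{DEF}

The construction $M\mapsto\tM$ is additive and functorial for bimodule maps. The groups $\HH_i^{\log}(M)$ are finitely generated graded $A_0$-modules. Here $\deg\lambda_i=0$, and each $\eta_j$ has the degree of the corresponding member of the sequence.

\begin{LE}\label{dimension}
Let $Y$ be the spectrum of
\[
M\otimes\Q[\lambda_1^{\pm1},\dots,\lambda_r^{\pm1}]\Big/\Bigl(P_i'-\lambda_iP_i,\ \prod_i\lambda_i-1\Bigr).
\]
Its open subset $\{\Pi\ne0\}$ is $\Spec M[\Pi^{-1}]$, of dimension $k$. Its closed subset $\{\Pi=0\}$ has dimension less than $k$.
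\end{LE}
\begin{proof}
The first claim is clear. The locus in $\Spec M$ where exactly $j\ge1$ of the $k$ bottom variables vanish has dimension at most $k-j$. Over a point of it, $\lambda_i$ is determined whenever $P_i\ne0$. There remain between $1$ and $j$ of the $\lambda_i$, and their product is prescribed. So the fibre has dimension at most $j-1$.
\end{proof}

\begin{LE}\label{trace}
The graded $A_0$-modules $\HH^{\log}_i(M)$ depend only on the annular web, and not on the cutting ray.
\end{LE}
\begin{proof}
Insert bivalent cut vertices along the ray. Let $B$ be the polynomial ring on the elementary symmetric functions of all edges, and let $P_e$ be the top one for the edge $e$. For each vertex $u$ put
\[
\lambda_u=\prod_{e\text{ into }u}P_e\Big/\prod_{e\text{ out of }u}P_e,
\]
and let $T=B[\lambda_u^{\pm1}]\subset B[P_e^{-1}]$. This is a lattice module in the sense of \cite{BS}.

The ring $T$ is a polynomial ring over the ring of the monoid
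\[
\{z\in\mathbb Z^{\mathrm{edges}}: z+\delta\varphi\ge0\text{ for some }\varphi\in\mathbb Z^{\mathrm{vertices}}\},
\]
where $\delta$ is the coboundary. If a rational $\varphi$ satisfies these inequalities, so does $\lfloor\varphi\rfloor$. Hence the monoid is saturated, and $T$ is a Cohen--Macaulay domain by Hochster's theorem \cite[Theorem 6.3.5]{BH}.

Let $k_u$ be the total incoming thickness at $u$, so that $\dim T=\sum k_u$. Let $\Delta_u$ consist of $\lambda_u-1$ and the differences of the incoming and outgoing elementary symmetric functions of degrees $1,\dots,k_u-1$. Consider the Koszul homology of $T$ with respect to all the $\Delta_u$. Inserting a further bivalent vertex $u$ adjoins to $T$ independent variables, one of them invertible, and $\Delta_u$ eliminates them. So this homology is independent of the ray. So is the action of $A_0$, because the incoming and outgoing symmetric functions at $u$ agree modulo $\Delta_u$.

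Let $Q$ be the quotient of $T$ by the $\Delta_u$ with $u$ not a cut vertex. These are $\dim T-k$ equations. The scheme $\Spec Q$ is closed in the scheme $Y$ of Lemma \ref{dimension}, and $Q[\Pi^{-1}]=M[\Pi^{-1}]$. Thus $\dim Q=k$. Since $T$ is Cohen--Macaulay, the Koszul complex of these equations resolves $Q$, and every associated prime of $Q$ has dimension $k$. By Lemma \ref{dimension} none of these primes contains $\Pi$. Therefore $Q$ embeds in $M[\Pi^{-1}]$, with image $\tM$. The remaining $\Delta_u$ form $\Delta^{\log}$, so the Koszul homology of $T$ is $\HH^{\log}_*(M)$.
\end{proof}

\begin{LE}\label{free}
The $A_0$-modules $\HH_i(M)$ and $\HH_i^{\log}(M)$ are free, and
\[
\HH_i^{\log}(M)\cong q^{-i}\HH_i(M),
\]
where $q$ denotes the shift of grading.
\end{LE}
\begin{proof}
For concentric circles we have $\tM=M=A$ and both differentials vanish. A circle of thickness $l$ contributes exterior generators of degrees $1,\dots,l$ to $\HH$, and of degrees $0,\dots,l-1$ to $\HH^{\log}$. So the lemma holds in this case.

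Modulo the associativity, digon and square relations, every annular web is a $\mathbb Z[q^{\pm1/2}]$-linear combination of systems of concentric circles \cite[Lemma 5.2]{QR}. With the usual grading shifts, these relations lift to direct sum decompositions of singular Soergel bimodules; see \cite{RW} for both facts. By Lemma \ref{trace} and the usual trace property of $\HH$, we may move the cut away from each relation before applying it. Hence the classes of $\HH_i^{\log}(M)$ and $q^{-i}\HH_i(M)$ in the split Grothendieck group of finitely generated graded $A_0$-modules are the same combination of free modules. The Krull--Schmidt theorem finishes the proof.
\end{proof}

We return to the resolutions $M_v$. Choose a homogeneous polynomial $f$ with $xf'(x)+t_N=\chi(x)$, and put
\begin{equation}\label{Wlog}
W^{\log}=\sum_l\bigl(f(x_l')-f(x_l)\bigr)+t_N\Bigl(\prod_i\lambda_i-1\Bigr).
\end{equation}
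We express this in the $e_{ij}$ and $e'_{ij}$ and substitute $\lambda_iP_i$ for $P_i'$. It then lies in the ideal generated by $\Delta^{\log}$, and it annihilates $\tM_v[t]$. Formula \eqref{factorization}, with a fixed homogeneous choice of the $\rho_j$, defines a complex $F_t^{\log}(M_v)$. Let $F^{\log}(M_v)$ be its specialization at $t=0$.

\begin{PR}\label{comparison}
There are isomorphisms $H(F^{\log}(M_v))\cong H(F(M_v))$ which commute with zips, unzips and the arc variables.
\end{PR}
\begin{proof}
Write $M=M_v$. We show that $H(F_t(M))$ and $H(F_t^{\log}(M))$ are the same quotient of one module.

\emph{The top exterior degree.} Let $Z\subset M$ be the annihilator of $\Delta$. It is also the annihilator of $\Delta^{\log}$ in $\tM$. Indeed, $Z$ is killed by $\Delta^{\log}$ because $P_i$ is not a zero divisor. Conversely, let $z\in\tM$ be killed by $\Delta^{\log}$. In \eqref{components} it vanishes on each component whose permutation does not preserve every block. On the other components all $\lambda_i$ equal $1$, so $z$ is a polynomial there. Thus
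\[
z\in M\bigl[\textstyle\prod_{i<j}(x_i-x_j)^{-1}\bigr]\cap M[\Pi^{-1}]=M,
\]
since $M$ is free over $R$. Multiplication by $\eta_1\cdots\eta_k$ now gives natural maps
\begin{equation}\label{two-maps}
H(F_t(M))\longleftarrow Z[t]\longrightarrow H(F^{\log}_t(M)).
\end{equation}

\emph{The critical ideal.} Modulo $\Delta$, the $\rho_j$ are the values of the form $\sum\chi(x_l)\,dx_l$ on the vector fields $\partial/\partial e_{ij}$. In the logarithmic case they are, modulo $\Delta^{\log}$, the values of $\sum\chi(x_l)\,dx_l/x_l$ on the fields $\partial/\partial e_{ij}$ for $j<k_i$ and $P_i\,\partial/\partial P_i$.

Consider one block, with ring of symmetric functions $A_i$, and put $E(x)=\prod(x-x_l)$. Vector fields on $\Spec A_i$ correspond to elements $p\in A_i[x]/(E)$ through
\[
p\longmapsto\sum_l\frac{p(x_l)}{E'(x_l)}\frac{\partial}{\partial x_l}.
\]
The logarithmic fields span $\langle x,\dots,x^{k_i-1},P_i\rangle$, which is the set of multiples of $x$. So in both cases the $\rho_j$ generate the ideal $J\subset A[t]$ generated by the sums $\sum_lp(x_l)\chi(x_l)/E'(x_l)$. This ideal expresses that $E$ divides $\chi$ for every block. In particular $A[t]/J$ is finite over $\Q[t]$, and \'etale where $\chi$ has distinct roots.

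\emph{Surjectivity and freeness.} Taking homology with respect to $d_-$ gives the complex
\[
\HH_0(M)[t]\xrightarrow{d_+}\cdots\xrightarrow{d_+}\HH_k(M)[t]=Z[t]
\]
and its logarithmic analogue. By Lemma \ref{free} both consist of free $A_0[t]$-modules. The operators $\partial/\partial\eta_j$ show that $J$ annihilates their homology, which is therefore finite over $\Q[t]$ and supported in codimension at least $k$. By Lemma \ref{acyclic} both complexes are exact except at $Z[t]$, and the cokernels are graded Cohen--Macaulay modules, finite and hence free over $\Q[t]$. It follows that both maps in \eqref{two-maps} are onto and both targets are free over $\Q[t]$. In particular, setting $t=0$ commutes with taking homology.

The map $d_+$ has degree $N+1$ in the first complex and degree $N$ in the second. By Lemma \ref{free}, the Hilbert series of the two cokernels differ by the factor $q^{-k}$. So they have the same rank, which is the number of colourings by \eqref{MOY}.

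\emph{The kernels.} Let $\mathbb K$ be a splitting field of $\chi$ over $\Q(t)$, and use its roots as colours. A colouring is then a point of $\Spec(M\otimes\mathbb K)$ with $\Pi\neq0$. It lies on just one component, because the two colours at each singular vertex differ. Strands of one colour never meet, so they keep their order. The blocks containing that colour are the same at the top and the bottom, so each strand ends in the block where it began.

Near this point, therefore, $Z=M=\tM$ and $d_-=0$. Both differentials $d_+$ are Koszul differentials on $k$ generators of $J$, and these form a regular system of parameters. So both localized homologies are $\mathbb K$, and both maps in \eqref{two-maps} localize to evaluation at the colouring. By the rank count, these localizations account for all of the homology over $\mathbb K$. The targets in \eqref{two-maps} are torsion-free, so both kernels consist of the elements of $Z[t]$ which vanish at all colourings. Now set $t=0$.
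\end{proof}

\section{Grids and exact triangles}\label{s-grid}
After a planar isotopy we may draw the closed braid diagram with horizontal and vertical segments, as follows. At a cut vertex, the incoming edges feed one horizontal segment. This turns into a vertical segment, from which the outgoing edges branch off. At a crossing, two strands arrive from the left in adjacent rows and leave in adjacent columns, both upwards or both downwards. Vertical segments pass over horizontal ones, so the two directions give the two signs of crossing. Different segments lie in different rows and columns.

Put an $X$ wherever a horizontal segment turns into a vertical one, and an $O$ wherever a vertical segment feeds a horizontal one. If there are $V$ markings $X$, then there are $V+k-r$ markings $O$, by \eqref{k-r}. Add one more row and column, meeting in a further marking $X_\infty$. In the new row, put a marking of weight $\lambda_i$ in the column of the $i$-th cut vertex. Give each $O$ its own variable $a_o$ as weight, and put
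\[
S=\Q[a_o,\lambda_i^{\pm1}],\qquad \fm=(a_o,\lambda_i-1),\qquad\dim S=V+k.
\]
Sending $a_o$ to the variable of its arc makes every $\tM_v$ a quotient of $S$.

Let $G$ be the grid complex over $S$. Its differential counts empty rectangles on the torus which contain no $X$, multiplied by their weights and signs. We normalize the signs so that thin horizontal annuli count $+1$ and thin vertical annuli count $-1$ \cite[Chapter 15]{OSS}. The $X$'s and $O$'s present $\Gamma$ with $V-n$ extra pairs of bivalent vertices and an isolated edge. Hence
\begin{equation}\label{hat}
\dim H(G/\fm G)=2^{V-n+1}\dim\SFH(\Gamma).
\end{equation}
As usual, counting the rectangles which contain one given $X$ and no other shows that
\begin{equation}\label{homotopy}
\prod(\text{weights in its row})\ \simeq\ \prod(\text{weights in its column}).
\end{equation}

At a crossing, the two $X$'s lie in a $2\times2$ block of squares around a lattice point $p$. Its rows have weights $a,b$ and its columns have weights $a',b'$. Put $L=a+b-a'-b'$. A rectangle covering exactly one square of the block either \emph{leaves} $p$, if the square is north-east or south-west of $p$, or \emph{enters} $p$ otherwise. Moving the two $X$'s to the other diagonal smooths the crossing. The next definition lets us treat all crossings at once.

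\begin{DEF}
A \emph{label} at $p$ consists of $\mathbb Z/2$-graded free $S$-modules $E_0,E_1$, even maps $\phi:E_1\to E_0$ and $\phi':E_0\to E_1$, and an odd endomorphism $\partial$ of $E_1$, such that
\[
\phi\phi'=0,\qquad\phi\partial=0,\qquad\partial\phi'=0,\qquad\partial^2=-L\phi'\phi.
\]
\end{DEF}

Suppose each crossing has a label. Tensor a grid generator $\bx$ with $E_1$ for each $p\in\bx$ and with $E_0$ for each $p\notin\bx$. The differential is the sum of the maps $\partial$, with Koszul signs, and the weighted count of empty rectangles avoiding the $X$'s outside the blocks. At $p$, a rectangle acts by $\phi$ if it leaves $p$, by $\phi'$ if it enters $p$, by the identity if it misses the block, and by zero otherwise.

This differential squares to zero. Indeed, a rectangle leaving $p$ followed by one entering $p$ forms a thin annulus. The four such annuli contribute $L\phi'\phi$, which cancels $\partial^2$. Any other pair of rectangles with total multiplicity at least two in a block contributes zero. The remaining domains have two decompositions with opposite signs and the same action on the labels.

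Take $E_0=\langle u\rangle$ and $E_1=\langle u_2,u_1,u_0\rangle$, with only $u_1$ odd. Put $\phi u_2=u$, $\phi u_1=\phi u_0=0$, $\phi'u=u_0$ and $\partial u_0=0$. We obtain two labels
\[
\mathsf A':\ \partial u_2=Lu_1,\ \partial u_1=-u_0;\qquad
\mathsf B':\ \partial u_2=-u_1,\ \partial u_1=Lu_0.
\]
The subquotients $\mathsf A=\langle u_2,u\rangle$ and $\mathsf B=\langle u,u_0\rangle$ give the ordinary grid complexes for the two positions of the $X$'s. The projection $\mathsf A'\to\mathsf A$ and the inclusion $\mathsf B\to\mathsf B'$ induce homotopy equivalences, since the kernel of the first and the cokernel of the second are contractible. Let $\mathsf S$ be the label with $E_0=0$ and $E_1=(S\xrightarrow{L}S)$. There are exact sequences
\begin{equation}\label{triangles}
0\to\mathsf B\to\mathsf A'\to\mathsf S\to0,\qquad
0\to\mathsf S\to\mathsf B'\to\mathsf A\to0.
\end{equation}
All these complexes are $\mathbb Z$-graded with $S$ in degree $0$. To see this, use $\gr$ for the markings of type $\mathsf A$, and give $u$ degree $0$ and $u_j$ degree $j-2$.

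It follows that $G$ is homotopy equivalent to a complex filtered by the cube of resolutions. The piece $G_v$ has the label $\mathsf S$ at the singular vertices of $v$, and the smoothing position of the $X$'s at the other crossings. At a singular vertex all generators contain $p$. Deleting the two circles through $p$ turns the block into one square, which we mark with an $X$. So $G_v$ is a grid complex for the \emph{planar} graph $v$, tensored with one complex $S\xrightarrow{L}S$ for each singular vertex. The rectangle formula for the Maslov index shows that its grading agrees, up to a shift, with the grading $\gr$ of this smaller grid plus the Koszul degree.

\begin{LE}\label{length}
The homology of $G_v/\fm G_v$ lies in an interval of degrees $[d,d+V]$, and has dimension at most one in degree $d$.
\end{LE}
\begin{proof}
Suppose $v$ has $s$ singular vertices. The smaller grid has $V'=V-s$ markings $X$ besides $X_\infty$, and $L\in\fm$. By the universal coefficient theorem, it suffices to show that the mod $2$ sutured Floer homology presented by this grid lies in degrees $[-V',0]$, with dimension at most one in degree $-V'$.

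Apart from the isolated edge, the grid presents the planar bipartite graph obtained from $v$ by expanding each of its $V'$ vertices into an $X$-edge. We use another Heegaard diagram, on $S^2$. Draw an $\alpha$-disc around each sink and a $\beta$-disc around each source, extending along the edges and overlapping in one bigon around each marking. The point $X_\infty$ may be placed in any face. The diagram is admissible, since a periodic domain has opposite coefficients on adjacent $\alpha$- and $\beta$-discs.

A generator is a perfect matching together with one of the two corners of each matched bigon. Perfect matchings correspond to systems $C$ of disjoint directed cycles in $v$, with $C=\emptyset$ giving the $X$-edges. The initial corner of an $O$-bigon has degree one more than its terminal corner. For an $X$-bigon it has degree one less. Thus the generators belonging to $C$ fill an interval of length $V'$, with one generator at each end. For $C=\emptyset$ this interval is $[-V',0]$, as one sees by forgetting the $O$'s and pulling the $O$-bigons apart.

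Now add one cycle to $C$. Take the side of this cycle which misses $X_\infty$, and remove the discs along the cycle. The result is a polygon with convex corners, alternately on $X$-edges and $O$-edges. If it contains $j$ markings $X$, then it contains $j$ points of the generator in its interior and has index $1+2j$. So the two generators it joins differ in degree by $1$.

At each corner the polygon is opposite to a bigon, so the corner is initial for the polygon exactly when it is initial for the bigon. Hence the corners are either all the higher ones of their bigons or all the lower ones. Adding the cycle therefore shifts the whole interval by $\pm1$. The sign depends only on whether the polygon lies to the left or to the right of the directed cycle, and the two sides give opposite signs.

Every directed cycle of $v$ goes once around the braid axis, in the same direction. Place $X_\infty$ first in the outer face and then in the face of the axis. In one diagram the intervals are $[-V',0]+|C|$, and in the other they are $[-V',0]-|C|$. Both diagrams compute the same graded group, and the claim follows.
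\end{proof}

\begin{LE}\label{vertex}
After localization at $\fm$, the homology of $G_v$ lies in a single degree and is isomorphic to $\tM_v$.
\end{LE}
\begin{proof}
For a set $w$ of singular vertices of $v$, let $G^w$ be the ordinary grid complex with crossings at $w$ and smoothings elsewhere. By \eqref{triangles}, $G_v$ is homotopy equivalent to an iterated mapping cone in which each $G^w$ occurs once.

Let $\fp_w\subset S$ be the prime ideal of the component $w$ of $\tM_v$. Then $\tM_v=S/\bigcap\fp_w$. Each $\fp_w$ lies in $\fm$, because each component contains the line on which all $a_o$ are equal and all $\lambda_i$ are $1$. By \eqref{homotopy}, applied also to $X_\infty$, the homology of $G^w$ is supported in the scheme $Y$ of Lemma \ref{dimension}. Hence so is that of $G_v$. By that lemma $Y$ has codimension $V$ in $\Spec S$, and the $\fp_w$ are its only points of height $V$.

Over $S_\fm$ we replace $G_v$ by a minimal complex. By Lemma \ref{length}, it has length at most $V$ and rank at most one in degree $d$. By Lemma \ref{acyclic}, its homology is a cyclic module $S_\fm/I$ in degree $d$, whose associated primes are among the $\fp_w$.

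It remains to localize at $\fp_w$. There the complexes $G^{w'}$ with $w'\ne w$ are acyclic, and $\fp_w$ annihilates $H(G^w)$, both by \eqref{homotopy}. We check that $G^w$ is not acyclic there. Consider a point of the component $w$ where all weights are non-zero. The two sides of \eqref{homotopy} agree at this point, so we can give the $X$'s weights for which every row and column has product $1$. The weight of a rectangle is then the alternating product over its corners of a function on the lattice points. After rescaling the generators, all weights become $1$. The resulting complex has homology of dimension $2^V$ \cite{MOST,Sar}, which is not zero. Thus $I_{\fp_w}=\fp_wS_{\fp_w}$ for every $w$, and $I=\bigcap\fp_wS_\fm$.
\end{proof}

By \eqref{triangles}, the edges of the cube go from singular to smooth at crossings of one sign, and from smooth to singular at the others. Mirroring does not affect \eqref{hat}. So, drawing the mirror image in the grid if necessary, we may assume that these directions agree with those of $M_\bullet$.

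\begin{PR}\label{cube}
After localization at $\fm$, the complexes $G$ and $\tM_\bullet$ are quasi-isomorphic over $S_\fm$, up to a shift.
\end{PR}
\begin{proof}
All modules in this proof are localized. Consider an edge of the cube. Its mapping cone is homotopy equivalent to the complex in which that crossing is restored, and there $a-b'$ is null-homotopic as in \eqref{homotopy}. A null-homotopy has a component going backwards along the edge. Together with the edge map, it gives homomorphisms
\[
\sigma:\tM_{\rm sing}\to\tM_{\rm smooth},\qquad\tau:\tM_{\rm smooth}\to\tM_{\rm sing},
\]
with $\sigma\tau=a-b'$ and $\tau\sigma=a-b'$.

The element $\tau(1)$ is killed by $a-a'$. So it vanishes on the component which exchanges the strands at this crossing only. That component meets the identity component along the hyperplane $a=b'$. Hence, on the identity component, $\tau(1)$ is divisible by $a-b'$. Since $\sigma(1)\tau(1)=a-b'$ there, $\sigma(1)$ is a unit. Thus $\sigma$ is a unit multiple of the unzip map, and the equation $\tau\sigma=a-b'$ shows that $\tau$ is a unit multiple of the zip map.

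In particular all edge maps are non-zero. So the degree of $H(G_v)$ drops by one along every edge, and the $E_1$-page of the cube filtration occupies a single row. The filtered complex is therefore quasi-isomorphic to this row.

We finally remove the units. Change signs so that the cube commutes, and fix a generator at the totally singular resolution. Consider the face on which all unzip crossings are singular. Its edge maps are injective, since $a-b'$ vanishes on no component of a smoothing. At each of its vertices, choose the generator whose image at the totally singular resolution is the product of the relevant factors $a-b'$. The edge maps of this face are then zips. Push these generators forward in the unzip directions. All unzip edges become standard by construction. The remaining zip edges are standard because the cube commutes and unzips are onto.
\end{proof}

\section{Koszul complexes and sutures}\label{s-koszul}
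Let $\mathcal F$ be the total complex of the cube $F^{\log}(M_\bullet)$, with cube differential $d$. For each crossing $p$, let $\psi_p$ be the zip or unzip map going backwards in the direction $p$. With the tensor product signs, the $\psi_p$ anticommute and square to zero, and
\begin{equation}\label{psi}
[d,\psi_p]=a-b',\qquad(a-a')\psi_p=0.
\end{equation}
Let $\mathbf a$ be the list of all variables $a_o$. The next lemma is a variant of Shamash's theorem \cite{Sha}, which concerns a module over a hypersurface whose equation lies in the maximal ideal times the annihilator.

\begin{LE}\label{gauge}
We have $\dim H(K(\mathbf a,\mathcal F))=2^{k-r}\dim H(G/\fm G)$.
\end{LE}
\begin{proof}
Let $(\mathcal K,d_-)$ be the Koszul algebra over $S$ on $\Delta^{\log}$ and $\mathbf a$ together. This list consists of the regular sequence $(a_o,\lambda_i-1)$ generating $\fm$, and $k-r$ further elements of $\fm$. After a change of basis, $\mathcal K$ is the Koszul resolution of $S/\fm$ tensored with an exterior algebra on $k-r$ cycles. In particular every cycle in $\fm\mathcal K_1$ is a boundary.

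The complex $K(\mathbf a,\mathcal F)$ is $\tM_\bullet\otimes_S\mathcal K$ with differential $D+\omega$, where
\[
D=d+d_-,\qquad\omega=\sum\rho_j\eta_j,\qquad d_-\omega=W^{\log}|_{t=0}.
\]
By Proposition \ref{cube}, the homology of $D$ has the dimension stated in the lemma. We show that $D+\omega$ is conjugate to $D$.

At $t=0$ we have $f=x^N/N$. Since $k_i<N$, all $\rho_j$ have positive degree, so $\omega\in\fm\mathcal K_1$. We claim that in $S$
\begin{equation}\label{decomposition}
W^{\log}|_{t=0}=\sum_pr_pz_p+\sum_js_jL_j,\qquad z_p=a-b',
\end{equation}
where $r_p$ is divisible by $a-a'$, the elements $s_j$ and $L_j$ lie in $\fm$, and each $L_j$ annihilates $\tM_\bullet$.

Indeed, replacing $\lambda_iP_i$ by $P_i'$ in \eqref{Wlog} changes it by a multiple of $P_i'-\lambda_iP_i$, with a coefficient of degree $N-k_i>0$. What remains telescopes into contributions of the crossings and of the other bivalent vertices. A bivalent vertex contributes a multiple of the difference of its two variables, with a coefficient of degree $N-1$. A crossing contributes $\pm(f(a)+f(b)-f(a')-f(b'))$. Modulo $L$ this is divisible by $(a-a')(a-b')$, and the coefficient of $L$ has degree $N-1$. This proves \eqref{decomposition}.

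For $s\in\fm$ choose $\hat s\in\mathcal K_1$ with $d_-\hat s=s$. The element
\[
\omega-\sum r_p\hat z_p-\sum s_j\hat L_j
\]
is a cycle in $\fm\mathcal K_1$, so it equals $d_-\beta$ for some $\beta\in\mathcal K_2$. Define an even operator on $\tM_\bullet\otimes\mathcal K$ by
\[
\Phi=\beta+\sum_p\hat r_p(\hat z_p-\psi_p)+\sum_j\hat s_j\hat L_j.
\]
Using \eqref{psi} and $L_j\tM_\bullet=0$, we find $[D,\Phi]=\omega$. The operator $\Phi$ commutes with $\omega$, and it is nilpotent because it raises the exterior degree. Hence $e^{-\Phi}De^{\Phi}=D+\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
Filter $K(\bX,\mathcal F)$ by the sum of the cube degree and the Koszul degree for $\bX$, counted so that the differentials raise them. By Proposition \ref{comparison}, the $E_1$-page is $K(\bX,C_N(\Gamma))$. So the $E_2$-page is the pointed $\sln(N)$ homology.

For each $X\ne X_\infty$, the sum of the incoming variables minus the sum of the outgoing variables is null-homotopic on $\mathcal F$, by an $S$-linear homotopy. At a crossing this follows from \eqref{psi} and $L=0$. At a cut vertex the difference acts as an element of the ideal $(\Delta^{\log})$, and multiplication by the $\eta_j$ gives the homotopy. At the other vertices it acts as zero.

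The span of $\mathbf a$ modulo these linear forms is $H^1(\Gamma;\Q)$. After a linear change of basis, $\mathbf a$ therefore consists of $\bX$ and $V+k-r-m$ null-homotopic forms. Each of the latter doubles the Koszul homology. By Lemma \ref{gauge} and \eqref{hat},
\[
2^{V+k-r-m}\dim H(K(\bX,\mathcal F))=2^{k-r}\,2^{V-n+1}\dim\SFH(\Gamma).
\]
This gives the dimension of the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{instanton}]
Filter $K(\bX,C_N(\Gamma))$ by the Koszul degree. The resulting spectral sequence has $E_2$-page $H(K(\bX,H_N(\Gamma)))$ and converges to the pointed homology. Together with Theorem \ref{ss} this proves Theorem \ref{main}. The corollary follows by substituting $\dim_{\mathbb C}\KHI(\Gamma)=\dim_\Q\SFH(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{detect}]
One direction is Example \ref{theta-eg}. Conversely, if the Koszul homology has dimension $2^{N-1}$, then Theorem \ref{main} gives $\dim\SFH(\Gamma)\le1$. The exterior of $\Gamma$ is irreducible because $\Gamma$ is connected. It is a homology product, since the meridians of $N-1$ edges form a basis for the first homology of the exterior and of both $R_\pm$. So $\SFH(\Gamma)$ has Euler characteristic $\pm1$, and the exterior is taut \cite{J1}.

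A taut balanced sutured manifold which is not a product has $\SFH$ of rank at least two \cite[Theorem 9.7]{J2}. Hence the exterior is the product of an $N$-holed sphere with an interval. Gluing back the neighbourhoods of the edges and vertices exhibits $(S^3,\Gamma)$ as the suspension of a sphere with $N$ marked points. This is $(S^3,\Theta_N)$.
\end{proof}

\end{document}
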